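# A Short Proof of the Keyboard Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keyboards generate words by applying fixed sequences of editing operations, called keys, to an initially empty text. Géran, Laboureix, Mascle and Richard showed that the twelve classes obtained by allowing or forbidding the backspace, the arrows and the entry form a strict hierarchy. We give a short, self-contained proof of this theorem from three elementary lemmas. It needs only two letters, which is optimal. We also settle one of the two comparisons they left open: contrary to their conjecture, $\mathsf{EK}$ is included in $\mathsf{BAK}$.

**Keywords:** formal languages, keyboards, expressiveness

## 1 Introduction

We revisit the main theorem of Géran, Laboureix, Mascle and Richard [3] on keyboards. A keyboard is a finite set of macros for a text editor, and its language consists of the texts those macros can produce. Each choice of permitted operations gives a class of languages. The theorem says that one class is included in another exactly when its operations are, apart from two pairs of classes which it leaves undecided.

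The only earlier proof we know is that of [3] and of its French version [4]. It consists of six separations, over alphabets of up to four letters. One of them is deduced from a translation of keyboards into finite automata. Others rely on normal forms or on a calculus of tracking functions, and the hardest takes a further chain of lemmas.

We prove the same six separations without these tools. The gain comes mostly from the choice of the separating languages. Two separations become instances of one remark on final keys, two follow by counting letters, and two by parity. All six use only the letters $a$ and $b$.

Several ideas come from the original work. Our three lemmas are variants of statements in [3], proved here from scratch. Applying a final key on its own is a device of the non-closure proofs in [3, 4]. Proposition 6.5 and its proof are those of [3]. So is the plan for Proposition 6.7: keep the cursor away from the edges, then compare distances modulo 2.

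Sections 2 and 3 recall the model, and Section 4 states the lemmas. Section 5 places the classes in the Chomsky hierarchy; the main theorem does not depend on it. Section 6 contains the main theorem and the new inclusion. Proofs not given on the spot are in the appendices.

## 2 Preliminaries

Throughout, $A$ is a finite alphabet containing two distinct letters $a$ and $b$. The empty word is $\varepsilon$, and $|w|$ is the length of $w$. A *factor* of $w$ is a block of consecutive letters of $w$. A *subword* of $w$ is any word obtained from $w$ by deleting letters.

## 3 Definitions

The set of *operations* is $S=A\cup\{←,◀,▶\}$. The three special symbols are the backspace, the left arrow and the right arrow.

**Definition 3.1 (Action).** A *configuration* is a pair $c=\langle u|v\rangle$ of words over $A$, its left and right *sides*, separated by the cursor. It *spells* $uv$ and has length $|c|=|uv|$. For every letter $\sigma\in A$ we set
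$$
\begin{aligned}
\langle u|v\rangle\cdot\sigma&=\langle u\sigma|v\rangle, &
\langle u\sigma|v\rangle\cdot{←}&=\langle u|v\rangle,\\
\langle u\sigma|v\rangle\cdot{◀}&=\langle u|\sigma v\rangle, &
\langle u|\sigma v\rangle\cdot{▶}&=\langle u\sigma|v\rangle.
\end{aligned}
$$
If the side that an operation needs is empty, the operation is *idle* and changes nothing. A word $s\in S^*$ acts one operation at a time, from left to right. It *produces* the word spelled by $\langle\varepsilon|\varepsilon\rangle\cdot s$.

**Definition 3.2 (Keyboard).** A *keyboard with entry* is a pair $K=(T,F)$ of finite subsets of $S^*$, its *transient* and *final keys*. Its language $\mathcal L(K)$ is the set of words produced by the elements of $T^*F$. An *automatic keyboard* is one with $T=F$. We identify it with its set of keys $K$, so that $T^*F=K^+$.

Whenever a keyboard is under discussion, $k\ge1$ is an integer bounding the lengths of its keys.

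**Definition 3.3 (Classes).** The twelve classes of languages are named after the features their keyboards may use.

| | no arrow | ◀ | ◀ and ▶ |
|---|---|---|---|
| automatic, without ← | MK | LK | AK |
| automatic, with ← | BK | BLK | BAK |
| with entry, without ← | EK | LEK | EAK |
| with entry, with ← | BEK | BLEK | BEAK |

We write $\mathrm{op}(\mathcal C)\subseteq\{←,◀,▶,\text{entry}\}$ for the set of features allowed in the class $\mathcal C$.

## 4 General properties

The first lemma says that a key only rewrites a neighbourhood of the cursor.

**Lemma 4.1 (Locality).** *If $|t|\le k$, we can write $c=\langle xp|qy\rangle$ and $c\cdot t=\langle xp'|q'y\rangle$, where $p,q,p',q'$ have length at most $k$.*

The second says that, away from the edges, a key always does the same thing. We call $s\in S^*$ *effective on* $c$ if none of its operations is idle when it is applied to $c$. An operation shortens a side by at most one letter. Hence $s$ is effective on $c$ if both sides have length at least $|s|$. If $s$ contains no $▶$, only the left side matters.

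Let $\delta(s)$ be the number of letters of $s$ minus its number of backspaces. A letter of $c\cdot s$ is *new* if it was written by $s$, and *old* if it comes from $c$. The *position* of the $i$-th letter of $\langle u|v\rangle$ is $i-|u|$.

**Lemma 4.2 (Blindness).** *If $s$ is effective on $c$, then $|c\cdot s|=|c|+\delta(s)$. If it is also effective on $c'$, then $c\cdot s$ and $c'\cdot s$ have the same new letters at the same positions.*

The third says that, without the right arrow, whatever is written from the empty configuration is written from every configuration.

**Lemma 4.3 (Replay).** *Let $s$ contain no $▶$, and let $\langle\varepsilon|\varepsilon\rangle\cdot s=\langle x|y\rangle$. For all $u,v$ there are $u',y'$ such that*
$$\langle u|v\rangle\cdot s=\langle u'x|y'v\rangle,\qquad y\text{ is a subword of }y',\qquad |xy'|\le|s|.$$

We apply it to the last key of an execution.

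**Corollary 4.4.** *If $K$ has no right arrow, every word of $\mathcal L(K)$ has a factor of length at most $k$ which contains a word of $\mathcal L(K)$ as a subword. If $K$ has no arrow at all, this factor can be taken to be a suffix.*

## 5 Characterisation of the classes

The hierarchy of [3] also features three inclusions in classical families, which we prove for completeness.

**Theorem 5.1.** *Let $K$ be a keyboard.*

1. *If $K$ has no arrow, an NFA for $\mathcal L(K)$ can be built in polynomial time.*
2. *If $K$ has no right arrow, a pushdown automaton for $\mathcal L(K)$ can be built in polynomial time.*
3. *If $K$ has no backspace, $\mathcal L(K)$ is accepted by a linear bounded automaton of polynomial size.*

*Thus the languages of $\mathsf{BEK}$, $\mathsf{BLEK}$ and $\mathsf{EAK}$ are respectively regular, context-free and context-sensitive.*

For items 2 and 3 we follow [3, 4]. Item 1 is proved in [3] by decomposing executions and using Schur's bound for the Frobenius problem, with a remark that stack languages offer another route. We use the saturation method of Benois [1], surveyed in [2].

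## 6 Comparison of the keyboard classes

**Theorem 6.1 (Hierarchy).** *Let $\mathcal C,\mathcal D$ be keyboard classes such that $(\mathcal C,\mathcal D)$ is neither $(\mathsf{EK},\mathsf{BAK})$ nor $(\mathsf{BEK},\mathsf{BAK})$. Then*
$$\mathcal C\subseteq\mathcal D\iff\mathrm{op}(\mathcal C)\subseteq\mathrm{op}(\mathcal D).$$
*In particular, the twelve classes are pairwise distinct.*

We split the theorem into six propositions. Both arrows are handled by Corollary 4.4.

**Proposition 6.2 ($\mathsf{LK}\not\subseteq\mathsf{BEK}$).** *The language $\{a^nb^n\mid n\ge1\}$ is in $\mathsf{LK}$ and not in $\mathsf{BEK}$.*

**Proposition 6.3 ($\mathsf{AK}\not\subseteq\mathsf{BLEK}$).** *The language $\{ab^na^nb\mid n\text{ odd}\}$ is in $\mathsf{AK}$ and not in $\mathsf{BLEK}$.*

Without the backspace, every letter typed remains in the text. This gives the next two separations.

**Proposition 6.4 ($\mathsf{BK}\not\subseteq\mathsf{EAK}$).** *The language $\varepsilon+a^+b$ is in $\mathsf{BK}$ and not in $\mathsf{EAK}$.*

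**Proposition 6.5 ($\mathsf{EK}\not\subseteq\mathsf{AK}$).** *The language $\{a\}$ is in $\mathsf{EK}$ and not in $\mathsf{AK}$.*

In the last two languages, the final key chooses the parity of the length.

**Proposition 6.6 ($\mathsf{EK}\not\subseteq\mathsf{BLK}$).** *The language $(aa)^*(\varepsilon+b)$ is in $\mathsf{EK}$ and not in $\mathsf{BLK}$.*

**Proposition 6.7 ($\mathsf{LEK}\not\subseteq\mathsf{BAK}$).** *The language $\{(ab)^nz(ba)^n\mid n\ge0,\ z\in\{\varepsilon,b\}\}$ is in $\mathsf{LEK}$ and not in $\mathsf{BAK}$.*

*Proof of Theorem 6.1.* If $\mathrm{op}(\mathcal C)\subseteq\mathrm{op}(\mathcal D)$, every keyboard for $\mathcal C$ is a keyboard for $\mathcal D$. Otherwise, pick a feature of $\mathcal C$ which $\mathcal D$ lacks.

- If it is $◀$, then $\mathsf{LK}\subseteq\mathcal C$ and $\mathcal D\subseteq\mathsf{BEK}$, and Proposition 6.2 applies.
- If it is $▶$, then $\mathsf{AK}\subseteq\mathcal C$ and $\mathcal D\subseteq\mathsf{BLEK}$, and Proposition 6.3 applies.
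- If it is $←$, then $\mathsf{BK}\subseteq\mathcal C$ and $\mathcal D\subseteq\mathsf{EAK}$, and Proposition 6.4 applies.
- If it is the entry and $\mathcal D$ is not $\mathsf{BAK}$, then $\mathsf{EK}\subseteq\mathcal C$, and $\mathcal D\subseteq\mathsf{AK}$ or $\mathcal D\subseteq\mathsf{BLK}$. Proposition 6.5 or 6.6 applies.
- If it is the entry and $\mathcal D$ is $\mathsf{BAK}$, then $\mathsf{LEK}\subseteq\mathcal C$ by hypothesis, and Proposition 6.7 applies.

The two excluded pairs also consist of distinct classes, since the first case shows $\mathsf{BAK}\not\subseteq\mathsf{BEK}$ and $\mathsf{BAK}\not\subseteq\mathsf{EK}$. ∎

**Remark 6.8.** Two letters are necessary. Over one letter, deleting the arrows from a keyboard without backspace preserves its language, so $\mathsf{MK}=\mathsf{AK}$.

It is conjectured in [3] that $\mathsf{EK}\not\subseteq\mathsf{BAK}$. In fact this pair is a true exception, because edge effects allow a key to test whether the text is short. Our construction generalises a key used in [4] for the single language $(aa)^*(b+bb)$.

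**Proposition 6.9.** $\mathsf{EK}\subseteq\mathsf{BAK}$.

## 7 Conclusion

The keyboard hierarchy rests on three facts: keys act locally, they are blind away from the edges, and without a right arrow they can be replayed anywhere. These facts separate the twelve classes over every alphabet with at least two letters.

**Future work.** Only one comparison between the classes remains open: we do not know whether $\mathsf{BEK}\subseteq\mathsf{BAK}$. The keyboard of Proposition 6.9 builds its words from right to left, and an extension along these lines would have to account for pending backspaces.

## References

[1] M. Benois. Parties rationnelles du groupe libre. *C. R. Acad. Sci. Paris, Sér. A*, 269:1188–1190, 1969.

[2] A. Carayol and M. Hague. Saturation algorithms for model-checking pushdown systems. arXiv:1405.5593, 2014.

[3] Y. Géran, B. Laboureix, C. Mascle and V. D. Richard. Keyboards as a new model of computation. In *MFCS 2021*, LIPIcs 202, 49:1–49:20, 2021.

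[4] Y. Géran, B. Laboureix, C. Mascle and V. D. Richard. French version of [3]. arXiv:2102.10182, 2021.

## A Proofs of general properties

### Proof of Lemma 4.1 (Locality)

View each side as a stack whose top is at the cursor. An operation performs at most one push or pop on each stack. Let $x$ and $y$ be the parts of the two initial stacks which are never popped. Then $p,q$ consist of letters popped by $t$, and $p',q'$ of letters pushed by $t$, so each has length at most $|t|$. ∎

### Proof of Lemma 4.2 (Blindness)

Each letter of $s$ increases the length by one and each backspace decreases it by one, which gives the formula. Now replace the letters of $c$ and $c'$ by blanks, and extend both sides with infinitely many blanks. As no operation was idle, this does not alter what happens to the new letters. But the two starting configurations have become identical. ∎

### Proof of Lemma 4.3 (Replay)

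We use induction on $s$, the case $s=\varepsilon$ being clear. Append an operation $\sigma$ to $s$.

If $\sigma$ is a letter or $x\ne\varepsilon$, then $\sigma$ does the same thing in both runs. It appends a letter to $x$, or erases the last letter of $x$, or moves that letter to the front of both $y$ and $y'$.

Otherwise $\sigma$ is idle in the run from $\langle\varepsilon|\varepsilon\rangle$. In the other run it is idle too, or it erases the last letter of $u'$, or it moves that letter to the front of $y'$.

In all cases $y$ remains a subword of $y'$, and $|xy'|$ grows by at most one. ∎

### Proof of Corollary 4.4

Let $w$ be produced by $sf$, with $s\in T^*$ and $f\in F$. Put $\langle u|v\rangle=\langle\varepsilon|\varepsilon\rangle\cdot s$ and $\langle x|y\rangle=\langle\varepsilon|\varepsilon\rangle\cdot f$. Since $f\in T^*F$, we have $xy\in\mathcal L(K)$. Lemma 4.3, applied to $f$, gives $w=u'xy'v$, and $xy'$ is the required factor. If there are no arrows, then $v=\varepsilon$. ∎

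## B Proof of the characterisations

### Proof of Theorem 5.1

Let $N$ be an NFA over $S$, of size linear in that of $K$, which accepts $T^*F$. We allow $\varepsilon$-transitions.

**1.** Whenever $N$ has a path from $p$ to $q$ reading $\sigma{←}$ with $\sigma\in A$, add an $\varepsilon$-transition from $p$ to $q$. Repeat until no new transition appears. At most one is added per pair of states, so this takes polynomial time. As $\sigma{←}$ acts as the identity, the accepted words still produce exactly $\mathcal L(K)$.

The accepted set is now closed under deleting factors $\sigma{←}$. Deleting them for as long as possible leaves a word ${←}^mw$ with $w\in A^*$, which produces $w$. Hence $w\in\mathcal L(K)$ if and only if some ${←}^mw$ is accepted. It remains to make initial all states reachable by reading a word of ${←}^*$, and to remove the transitions labelled $←$.

**2.** A pushdown automaton guesses an accepting path of $N$ and keeps the left side on its stack, above a bottom marker. A letter is pushed. A backspace pops a letter. A left arrow pops a letter and reads it from the input. On the bottom marker, these last two operations do nothing. At the end of the path, the automaton pops and reads the remaining letters.

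If the path leads to $\langle u|v\rangle$, the automaton reads $v$ backwards and then $u$ backwards. It therefore accepts the mirror of $\mathcal L(K)$. Convert it to a grammar, reverse the right-hand sides and convert back. These standard steps take polynomial time.

**3.** The machine guesses an accepting path of $N$ in its finite control, maintains the configuration on a second track, and finally compares it with the input. It rejects if the configuration outgrows the input. This loses no word, since without backspace the length never decreases. ∎

## C Comparisons between classes

### Proof of Proposition 6.2

Applying the key $ab◀$ exactly $n$ times gives $\langle a^n|b^n\rangle$, so the language is in $\mathsf{LK}$. For any $k$, the suffixes of $a^kb^k$ of length at most $k$ contain no $a$. By Corollary 4.4, the language is not in $\mathsf{BEK}$. ∎

### Proof of Proposition 6.3

Let $t_1=a◀◀▶b$ and $t_2=b▶◀a◀$. We have
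$$\langle\varepsilon|\varepsilon\rangle\cdot t_1=\langle ab|\varepsilon\rangle,\qquad\langle ab|\varepsilon\rangle\cdot t_2=\langle ab|ab\rangle.$$
When $u$ and $v$ are non-empty, both $t_1$ and $t_2$ send $\langle u|v\rangle$ to $\langle ub|av\rangle$. So the automatic keyboard with the single key $t_1t_2$ has the stated language.

Each word $ab^na^nb$ with $n\geq 1$ contains $abab$ as a subword, and none of its proper factors does. These words are arbitrarily long, so by Corollary 4.4 the language is not in $\mathsf{BLEK}$. ∎

### Proof of Proposition 6.4

The automatic keyboard $\{\varepsilon,{←}ab\}$ has language $\varepsilon+a^+b$.

Suppose that a keyboard without backspace has this language. As $\varepsilon$ is produced, some final key $f$ contains no letter. In a sequence of keys producing $a^{2k+1}b$, the final key and the key containing the $b$ hold at most $2k$ letters. So some transient key $t$ contains an $a$ and no $b$. Then $tf$ produces a non-empty word without $b$, a contradiction. ∎

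### Proof of Proposition 6.5

The keyboard $(\emptyset,\{a\})$ has language $\{a\}$. If $K$ is automatic without backspace and $s\in K^+$ produces $a$, then $ss\in K^+$ produces $aa$. ∎

### Proof of Proposition 6.6

The keyboard $(\{aa\},\{\varepsilon,b\})$ has the stated language. Note that a word of this language which contains $b$ ends with $b$ and has odd length.

Suppose that an automatic keyboard $K$ without $▶$ has this language. Let $s\in K^+$ produce $b$, and let $c=\langle u|v\rangle$ be a configuration reached by $K$ which spells $a^{2|s|}$. Both $c\cdot s$ and $c\cdot ss$ spell words of the language, and both contain $b$ by Lemma 4.3.

By the same lemma, $v$ is a suffix of the first of these words, which ends with $b$. Hence $v=\varepsilon$ and $|u|=2|s|$. So $ss$ is effective on $c$, and by Lemma 4.2 the length $|c\cdot ss|=2|s|+2\delta(s)$ is even. This is a contradiction. ∎

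### Proof of Proposition 6.7

The stated language $L$ is that of $(\{abba◀◀\},\{\varepsilon,b\})$. Its words $w=(ab)^nz(ba)^n$ have two properties.

1. If $n\ge1$, then $w$ is the only word of $L$ ending with $abz(ba)^n$. Indeed, the unique maximal block of two or more $b$'s determines $z$, and the number of $a$'s after it is $n$. Symmetrically, $w$ is the only word of $L$ starting with $(ab)^nzba$.
2. If $|w|$ is odd, all its $a$'s have odd indices. If $|w|$ is even, $n$ of them have odd indices and $n$ have even indices.

Suppose that $L=\mathcal L(K)$ with $K$ automatic. Call a configuration *reachable* if it equals $\langle\varepsilon|\varepsilon\rangle\cdot s$ for some $s\in K^*$. As $\varepsilon\in L$, every reachable configuration spells a word of $L$. Call a configuration *deep* if both sides have length at least $k$. Every key is effective on a deep configuration.

**Claim.** *Let $c$ be reachable and $t\in K$. If $c$ and $c\cdot t$ spell different words and $|c\cdot t|\ge8k$, then both are deep.*

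Write $c=\langle xp|qy\rangle$ and $c\cdot t=\langle xp'|q'y\rangle$ as in Lemma 4.1. The latter spells $(ab)^nz(ba)^n$ with $n\ge2k$. If $|x|<k$, then $|xp'q'|\le3k-1\le2n-2$, so the common suffix $y$ ends with $abz(ba)^n$. By property 1 the two words are then equal, which is excluded. Thus $|x|\ge k$, and symmetrically $|y|\ge k$. This proves the claim.

For $i\in\{0,1\}$, take a sequence of keys producing the word of $L$ of length $8k+i$. Apply its keys one by one, and let $c_i$ be the first configuration which spells that word. By the claim, $c_i$ is deep. In either sequence, let $t$ be the first key which brings the length to $8k$ or more. By the claim it is applied to a deep configuration, so $\delta(t)\ge1$ by Lemma 4.2.

Consequently $t$ lengthens every deep reachable configuration of length at least $8k$, and by the claim the result is deep again. So $s=t^{10k}$ is effective on both $c_0$ and $c_1$, and
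$$|c_i\cdot s|=8k+i+10k\,\delta(t).$$
In particular $c_1\cdot s$ has odd length, while $c_0\cdot s$ spells $(ab)^n(ba)^n$ with $n>4k$.

By property 2, the new $a$'s of $c_1\cdot s$ are at even distances from one another. By Lemma 4.2, so are the new $a$'s of $c_0\cdot s$. By property 2 again, at least $n$ of the $a$'s of $c_0\cdot s$ are therefore old. But $c_0$ contains only $4k<n$ letters $a$, a contradiction. ∎

### Proof of Proposition 6.9

A language of $\mathsf{EK}$ has the form $T^*F$ with $T,F\subseteq A^*$ finite. For each $f=f_1\cdots f_m\in F$, we build a key $r_f$ such that
$$
\langle\varepsilon|v\rangle\cdot r_f=
\begin{cases}\langle\varepsilon|f\rangle&\text{if }|v|\le m,\\ \langle\varepsilon|v\rangle&\text{if }|v|>m.\end{cases}\tag{1}
$$
If $m=0$, take $r_f=\varepsilon$. Otherwise take
$$r_f=(a\,▶^m◀^m{←})^m\ \ (▶f_1\cdots▶f_m)\ \ ▶◀\ \ ({←}◀)^m.$$

The block $a\,▶^m◀^m{←}$ fixes $\langle\varepsilon|v\rangle$ if $|v|\ge m$. If $|v|<m$, its backspace is idle and it gives $\langle\varepsilon|av\rangle$. So the first part of $r_f$ pads a short text to length exactly $m$, and leaves the other texts unchanged.

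We may thus assume $v=v_1\cdots v_mv'$, where the $v_j$ are letters. The second part leads to $\langle v_1f_1\cdots v_mf_m|v'\rangle$. There are two cases.

- If $v'\ne\varepsilon$, then $▶◀$ has no net effect. The last part erases $f_m,\dots,f_1$ and leaves $\langle\varepsilon|v\rangle$.
- If $v'=\varepsilon$, then $▶◀$ moves the cursor one step to the left. The last part erases $v_m,\dots,v_1$ and leaves $\langle\varepsilon|f\rangle$.

This proves (1). Now consider the automatic keyboard
$$K=\{r_f\mid f\in F\}\cup\{r_f\,t\,◀^{|t|}\mid f\in F,\ t\in T\}.$$
The word $t\,◀^{|t|}$ sends $\langle\varepsilon|v\rangle$ to $\langle\varepsilon|tv\rangle$. By (1) and induction, every non-empty sequence of keys leads to some $\langle\varepsilon|v\rangle$ with $v\in T^*F$.

Conversely, $r_f$ produces $f$, and it fixes $\langle\varepsilon|v\rangle$ whenever $v$ ends with $f$. So the keys $r_f\,t\,◀^{|t|}$ prepend arbitrary words of $T$ to $f$, and every word of $T^*f$ is produced. Hence $\mathcal L(K)=T^*F$. ∎
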